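# Technical Note – Fluid Policies under Markov-Dependent Demands: A Short Proof and a Horizon-Free Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms that sell perishable capacity forecast demand week by week, and one week's demand carries information about the next. Li, Rusmevichientong and Topaloglu (2025) model weekly demands as a Markov chain and prove that a policy built from a fluid approximation is asymptotically optimal. We give a shorter, elementary proof of their theorem, with the same policy and constants and no additional assumptions. The proof rests on one observation: conditioning on the most recent demand increases the moment generating function of the load on a resource by at most a factor close to one. The textbook Chernoff argument then goes through, with no martingales or mixing estimates. The proof also gives more. If $c_{\min}$ is the smallest capacity, each product uses at most $L$ resources and all transition probabilities are at least $\epsilon$, then the policy earns at least a fraction $1-\frac{1}{\epsilon}\sqrt{8\log c_{\min}/c_{\min}}-L/c_{\min}$ of the optimal revenue, however long the selling horizon is.

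## 1. Introduction

The usual analysis of a policy built from a fluid approximation has two steps. The policy is scaled so that the expected load on each resource falls slightly short of its capacity. A Chernoff bound then shows that the load rarely reaches the capacity. With independent arrivals, the second step takes a few lines, because the moment generating function of the load is a product over time periods. When the number of customers in one week depends on the number in the week before, two difficulties arise. First, the product form is lost. Second, the policy reacts to last week's demand, so the tail of the load must be bounded conditionally on that demand.

Li, Rusmevichientong and Topaloglu (2025), henceforth LRT, overcome both difficulties to obtain the guarantee restated as Theorem 4.1 below. They separate the randomness in the requests from the randomness in the demands, build a martingale by revealing the demands backward in time, and apply Hoeffding's lemma to both parts. To bound the martingale differences, they introduce an auxiliary Markov chain, prove a mixing estimate for nonstationary chains, reverse that estimate in time and sum it over the stages. Their tail bound takes seven lemmas in all.

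We show that a single inequality resolves both difficulties.

**Our Results and Contributions:** We give a self-contained proof of the main theorem of LRT, including its constant-factor part and the upper bound on the optimal revenue.

*A Conditioning Inequality.* Let $D^k$ be the demand in stage $k$ and $U^k$ be the load on a resource over the first $k$ stages. A short induction gives
$$\mathbb E\{e^{\theta U^k}\mid D^k\}\le \rho\,\mathbb E\{e^{\theta U^k}\},$$
where $\rho$ does not depend on $k$ and tends to one as $\theta$ decreases to zero. We use this inequality once to bound the moment generating function by a product, and once to remove the conditioning on the previous demand. We do not center the load, compare distant stages or cite any concentration result.

*A Horizon-Free Guarantee.* The resulting tail bound involves the expected load but not the number of stages. Thus, for fixed $\epsilon$ and $L$, the policy is asymptotically optimal whenever the capacities grow. The guarantee of LRT follows, even with $1/\epsilon^3$ in place of their $1/\epsilon^6$.

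**Related Literature:** Asymptotic guarantees from fluid approximations go back to Gallego and van Ryzin (1994, 1997). Aouad and Ma (2022) and Bai et al. (2023) treat a random number of customers, and the single-stage case below is essentially the setting of the latter paper. Jiang (2023) obtains a guarantee of $1/(1+L)$ under Markovian arrivals with a different policy.

The model, linear program and policy in this note are those of LRT. So are the reduction to a tail bound, the sample path proof of the upper bound and the derivation of the factor $1/(4L)$; see their Section 5 and Extended Results D and I. We reprove these parts in condensed form. Our contribution is the proof of the tail bound, where the difficulty of their theorem lies. We know of no earlier proof of that theorem other than theirs.

There is a large literature on concentration for Markov chains. Glynn and Ormoneit (2002) give a Hoeffding inequality under a Doeblin condition. Paulin (2015) and Zanetti (2026) allow time-inhomogeneous chains. Huang and Li (2024) and Kachaiev (2026) give short proofs for time-homogeneous chains. Closest in spirit to our argument are Healy (2008) and Chung et al. (2012), who follow a moment generating function through two coupled recursions, for the components parallel and perpendicular to the stationary distribution. Our chain need not have a stationary distribution, and we follow one pointwise ratio instead. Bounding ratios of conditional exponential moments under a minorization condition is a familiar device for Feynman–Kac semigroups; see Del Moral and Guionnet (2001). Lemma 5.1 is a bound of this type with a constant close to one.

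**Organization:** Section 2 describes the model. Section 3 states the fluid approximation and proves that it bounds the optimal revenue. Section 4 states the policy and the two guarantees, and Section 5 proves them. Section 6 gives an extension.

## 2. Problem Formulation

A firm holds $c_i$ units of each resource $i\in\mathcal L$, where $c_i$ is a positive integer. A sale of product $j\in\mathcal J$ earns $f_j\ge0$ and consumes $a_{ij}\in\{0,1\}$ units of resource $i$. We write $c_{\min}=\min_i c_i$ and $L=\max_j\sum_i a_{ij}\ge 1$.

Sales take place over the stages $\mathcal K=\{1,\ldots,K\}$, each consisting of the time periods $\mathcal T=\{1,\ldots,T\}$. In stage $k$, one customer arrives in each of the first $D^k$ periods. The demands $D^0,D^1,\ldots,D^K$ form a possibly time-inhomogeneous Markov chain on $\mathcal T$, with $D^0$ a given constant. For some $\epsilon>0$, the transition probabilities satisfy
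$$\mathbb P\{D^k=q\mid D^{k-1}=p\}\ge\epsilon\qquad\forall\,p,q\in\mathcal T,\ k=2,\ldots,K.\tag{1}$$
If $K\ge2$, then summing over $q$ gives $T\le1/\epsilon$, and in particular $\epsilon\le1$. We need no assumption on the distribution of $D^1$.

The request in period $t$ of stage $k$ is for product $j$ with probability $\lambda_{jt}^k$. Requests are independent of each other and of the demands. We regard a request as drawn for every period, whether or not a customer arrives to make it.

A *policy* accepts or rejects each arriving request. Its decision may depend on the demands in the completed stages, the requests seen so far and its own independent random draws. A policy is *feasible* if it never consumes more than $c_i$ units of any resource $i$. We write $\mathsf{OPT}$ for the largest total expected revenue of a feasible policy.

## 3. Fluid Approximation

Define the event $B_t^k(q)=\{D^k\ge t,\ D^{k-1}=q\}$. Throughout, we omit the indices $(k,t,q)$ for which this event has probability zero. Write $(\ell,s)\preceq(k,t)$ if $\ell<k$, or if $\ell=k$ and $s\le t$. The fluid approximation of LRT is
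$$
\begin{aligned}
Z_{\sf LP}=\max\ \ &\sum_{k\in\mathcal K}\sum_{t,q\in\mathcal T}\sum_{j\in\mathcal J} f_j\,\mathbb P\{B_t^k(q)\}\,x_{jt}^k(q)\\
\text{st}\ \ &\sum_{(\ell,s)\preceq(k,t)}\ \sum_{p\in\mathcal T}\sum_{j\in\mathcal J} a_{ij}\,\mathbb P\{B_s^\ell(p)\mid B_t^k(q)\}\,x_{js}^\ell(p)\le c_i&&\forall\,i,k,t,q\\
&0\le x_{jt}^k(q)\le\lambda_{jt}^k&&\forall\,j,k,t,q.
\end{aligned}\tag{2}
$$
LRT display the terms with $\ell=k$ separately; in those terms, the conditional probability is $\mathbf 1(p=q)$. We assume $Z_{\sf LP}>0$, so that the ratios below are defined.

**Upper Bound on the Optimal Revenue:** The next lemma interprets the objective and the capacity constraints in (2). We will apply it both to the optimal policy and to a policy that ignores capacities.

**Lemma 3.1 (Accounting).** *Consider any policy, feasible or not. Let $X_{jt}^k$ indicate that it sells product $j$ in period $t$ of stage $k$, and set $x_{jt}^k(q)=\mathbb E\{X_{jt}^k\mid B_t^k(q)\}$. At this $x$, the objective of (2) is the expected revenue of the policy. The left side of capacity constraint $(i,k,t,q)$ is its expected consumption of resource $i$ through period $t$ of stage $k$, given $B_t^k(q)$.*

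*Proof:* We can write $X_{js}^\ell=\mathbf 1(D^\ell\ge s)\,\xi$, where $\xi$ is a function of $D^0,\ldots,D^{\ell-1}$, the requests and the random draws. By the Markov property, $\xi$ is independent of $(D^\ell,\ldots,D^K)$ given $D^{\ell-1}$. Therefore,
$$\mathbb E\{X_{js}^\ell\mid D^{\ell-1},\ldots,D^K\}=\mathbf 1(D^\ell\ge s)\,\mathbb E\{\xi\mid D^{\ell-1}\}=\sum_{p\in\mathcal T}\mathbf 1(B_s^\ell(p))\,x_{js}^\ell(p).\tag{3}$$
The second equality holds because the middle expression is constant on each $B_s^\ell(p)$ and vanishes outside these events.

For the first claim, take expectations in (3), multiply by $f_j$ and add. For the second, note that $B_t^k(q)$ is determined by $D^{\ell-1},\ldots,D^K$ when $\ell\le k$. Thus, we can take expectations in (3) given $B_t^k(q)$, multiply by $a_{ij}$ and add. ∎

The optimal policy respects the capacities on every sample path and sells a product only when it is requested. By Lemma 3.1, its vector $x$ is feasible for (2) with objective value $\mathsf{OPT}$. Hence
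$$\mathsf{OPT}\le Z_{\sf LP}.\tag{4}$$

## 4. Approximate Policy and Asymptotic Optimality

Fix an optimal solution $\bar x$ to (2) and a parameter $\gamma\in[0,1]$.

**Approximate Policy:** When a request for product $j$ arrives in period $t$ of stage $k$, use a fresh random draw to *mark* it with probability $\gamma\,\bar x_{jt}^k(D^{k-1})/\lambda_{jt}^k$. Accept the request if and only if it is marked and every resource that it uses has a unit left.

Let $\mathsf{APX}$ be the total expected revenue of this policy. The main theorem of LRT is the following.

**Theorem 4.1 (Performance Guarantee of LRT).** *For some $\gamma\in[0,1]$,*
$$\frac{\mathsf{APX}}{\mathsf{OPT}}\ \ge\ \frac{\mathsf{APX}}{Z_{\sf LP}}\ \ge\ \max\left\{\frac1{4L},\ 1-4\,\frac{\sqrt{\big(c_{\min}+\frac{1}{\epsilon^6}(K-1)\big)\log c_{\min}}}{c_{\min}}-\frac L{c_{\min}}\right\}.$$

We derive the second term in the maximum from a guarantee that does not deteriorate as the horizon lengthens. Set
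$$b=1\ \text{ if }K=1,\qquad b=2T/\epsilon\ \text{ if }K\ge2.$$

**Theorem 4.2 (Horizon-Free Guarantee).** *For some $\gamma\in[0,1]$,*
$$\frac{\mathsf{APX}}{Z_{\sf LP}}\ \ge\ 1-2\sqrt{\frac{b\log c_{\min}}{c_{\min}}}-\frac L{c_{\min}}.$$

Since $2T/\epsilon\le2/\epsilon^2$, this bound tends to one as $c_{\min}$ grows with $\epsilon$ and $L$ fixed, uniformly in $K$. In contrast, the second term in Theorem 4.1 gives no information once $K\ge c_{\min}^2$.

## 5. Performance Guarantee

We first reduce both theorems to a tail bound on the number of marked requests. We then bound the moment generating function of this number and choose $\gamma$.

**Loads and Availability Probabilities:** For each resource $i$, we count the arriving marked requests that use the resource, whether or not they are accepted.

- $Y_i^k$ is the number in stage $k$, so $0\le Y_i^k\le T$.
- $U_i^k=Y_i^1+\cdots+Y_i^k$ is the number in the first $k$ stages, with $U_i^0=0$.
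- $S_{it}^k$ is the total number strictly before period $t$ of stage $k$, so $S_{i1}^k=U_i^{k-1}$ and $S_{it}^k\le U_i^{k-1}+T$.

Marking ignores the remaining capacities, so $Y_i^k$ is a function of $D^{k-1}$, $D^k$ and the requests and draws of stage $k$. By the Markov property,
$$\text{given }D^{k-1},\text{ the load }U_i^{k-1}\text{ is independent of }(D^k,Y_i^k).\tag{5}$$

Apply Lemma 3.1 to the possibly infeasible policy that accepts every marked request. Its vector $x$ is $\gamma\bar x$, so the capacity constraints in (2) give, for all $i,k,t,q$,
$$\mathbb E\{S_{it}^k\mid B_t^k(q)\}\le\gamma c_i\qquad\text{and}\qquad\mathbb E\{U_i^{k-1}\}\le\gamma c_i.\tag{6}$$
The second inequality is the first one with $t=1$, averaged over the events $B_1^k(q)=\{D^{k-1}=q\}$.

Given $B_t^k(q)$, period $t$ of stage $k$ brings a marked request for product $j$ with probability $\gamma\bar x_{jt}^k(q)$, independently of $(S_{it}^k:i\in\mathcal L)$. The approximate policy accepts this request whenever $S_{it}^k<c_i$ for each of the at most $L$ resources that it uses. Taking a union bound and comparing with the objective of (2) term by term, we obtain
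$$\mathbb P\{S_{it}^k\ge c_i\mid B_t^k(q)\}\le\alpha\quad\forall\,i,k,t,q\qquad\Longrightarrow\qquad\mathsf{APX}\ge\gamma\,(1-L\alpha)\,Z_{\sf LP}.\tag{7}$$

**Moment Generating Function Bounds:** For the next two lemmas, assume $K\ge2$, fix a resource and drop its index. Fix $\theta\in[0,\epsilon/T)$ and set
$$m_k=\mathbb E\{e^{\theta U^k}\},\qquad\rho=\frac1{1-\theta T/\epsilon}.$$
By this choice of $\rho$ and the fact that $\epsilon\le1$, we have
$$\epsilon\,(\rho-1)=\theta T\rho\qquad\text{and}\qquad e^{\theta T}\le\frac1{1-\theta T}\le\rho.\tag{8}$$

The next lemma is the key step. One stage can inflate a conditional moment generating function by a factor of $e^{\theta T}$. However, it also pulls that function at least a fraction $\epsilon$ of the way from its upper bound toward the unconditional value. We chose $\rho$ so that the second effect offsets the first.

**Lemma 5.1 (Cost of Conditioning).** *For $k=0,\ldots,K$, we have $\mathbb E\{e^{\theta U^k}\mid D^k\}\le\rho\,m_k$.*

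*Proof:* The case $k=0$ reads $1\le\rho$. Suppose that the claim holds for $k-1$. Then
$$W=\rho\,m_{k-1}-\mathbb E\{e^{\theta U^{k-1}}\mid D^{k-1}\}$$
is a nonnegative function of $D^{k-1}$ with mean $(\rho-1)\,m_{k-1}$. Furthermore,
$$\mathbb P\{D^{k-1}=p\mid D^k=q\}\ge\epsilon\,\mathbb P\{D^{k-1}=p\}.\tag{9}$$
For $k\ge2$, this follows from (1), because the left side is at least $\mathbb P\{D^{k-1}=p,\,D^k=q\}$. For $k=1$, it holds because $D^0$ is constant.

Since $W\ge0$, (9) and (8) give $\mathbb E\{W\mid D^k\}\ge\epsilon\,\mathbb E\{W\}=\theta T\rho\,m_{k-1}$. Therefore,
$$
\begin{aligned}
\mathbb E\{e^{\theta U^k}\mid D^k\}
&\overset{(a)}\le e^{\theta T}\,\mathbb E\{e^{\theta U^{k-1}}\mid D^k\}
\overset{(b)}= e^{\theta T}\big(\rho\,m_{k-1}-\mathbb E\{W\mid D^k\}\big)\\
&\le e^{\theta T}(1-\theta T)\,\rho\,m_{k-1}
\overset{(c)}\le\rho\,m_k,
\end{aligned}
$$
where $(a)$ uses $Y^k\le T$, $(b)$ uses (5) and the tower property, and $(c)$ uses (8) and $m_{k-1}\le m_k$. ∎

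We can now peel off the stages one at a time, as we would for independent summands.

**Lemma 5.2 (Product Bound).** *For $k=0,\ldots,K$, we have $m_k\le\exp(\rho^2\theta\,\mathbb E\{U^k\})$.*

*Proof:* For $k\ge1$,
$$m_k-m_{k-1}=\mathbb E\{e^{\theta U^{k-1}}(e^{\theta Y^k}-1)\}\overset{(a)}\le\rho\,m_{k-1}\,\mathbb E\{e^{\theta Y^k}-1\}\overset{(b)}\le\rho^2\theta\,m_{k-1}\,\mathbb E\{Y^k\}.$$
In $(a)$, we condition on $D^{k-1}$, factor the expectation by (5) and apply Lemma 5.1. In $(b)$, we use $e^y-1\le ye^y$ and $e^{\theta Y^k}\le e^{\theta T}\le\rho$. Thus, $m_k\le m_{k-1}\exp(\rho^2\theta\,\mathbb E\{Y^k\})$, and we iterate from $m_0=1$. ∎

**Performance Guarantees for the Approximate Policy:** We return to general $K\ge1$ and turn these bounds into the tail bound required in (7).

**Lemma 5.3 (Tail Bound).** *Let $\delta\in[0,1)$ and $\gamma=(1-\delta)^2$. For all $i,k,t,q$,*
$$\mathbb P\{S_{it}^k\ge c_i\mid B_t^k(q)\}\le\frac{e^{-\delta^2c_i/b}}{1-\delta}.$$

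*Proof:* Set $\theta=\delta/b$. By Markov's inequality, it suffices to show that
$$\mathbb E\{e^{\theta S_{it}^k}\mid B_t^k(q)\}\le\frac{e^{(1-\delta)\theta c_i}}{1-\delta}.\tag{10}$$

If $K\ge2$, then $\theta T/\epsilon=\delta/2$, so $\rho^2=(1-\delta/2)^{-2}\le1/(1-\delta)$. In this case, (10) follows from
$$\mathbb E\{e^{\theta S_{it}^k}\mid B_t^k(q)\}\overset{(a)}\le e^{\theta T}\,\mathbb E\{e^{\theta U_i^{k-1}}\mid D^{k-1}=q\}\overset{(b)}\le\rho^2\,m_{k-1}\overset{(c)}\le\rho^2e^{\rho^2\theta\gamma c_i},$$
where $(a)$ uses $S_{it}^k\le U_i^{k-1}+T$ and (5), $(b)$ uses (8) and Lemma 5.1, and $(c)$ uses Lemma 5.2 and (6).

If $K=1$, then $\theta=\delta$. Given $B_t^1(q)$, the load $S_{it}^1$ is a sum of independent Bernoulli variables, whose means $\mu_s$ add up to at most $\gamma c_i$ by (6). The left side of (10) is therefore $\prod_s(1+(e^\delta-1)\mu_s)\le e^{(e^\delta-1)\gamma c_i}$, and (10) follows from $e^\delta-1\le\delta/(1-\delta)$. ∎

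*Proof of Theorem 4.2:* Let $\delta=\sqrt{b\log c_{\min}/c_{\min}}$. If $\delta\ge1$, then the claimed bound is negative and there is nothing to prove. Otherwise, take $\gamma=(1-\delta)^2$. By Lemma 5.3, we can use (7) with $\alpha=\frac{1}{(1-\delta)\,c_{\min}}$, which yields
$$\frac{\mathsf{APX}}{Z_{\sf LP}}\ge(1-\delta)^2-(1-\delta)\frac L{c_{\min}}\ge1-2\delta-\frac L{c_{\min}}.\qquad∎$$

*Proof of Theorem 4.1:* The first inequality follows from (4). For the second, it suffices to attain each term in the maximum with some $\gamma$.

By (6) and Markov's inequality, we can always use (7) with $\alpha=\gamma$. Taking $\gamma=1/(2L)$ gives the first term.

For the second term, suppose first that $c_{\min}>KT$. No load can then reach a capacity, so (7) with $\gamma=1$ and $\alpha=0$ gives $\mathsf{APX}\ge Z_{\sf LP}$. Now suppose that $c_{\min}\le KT$. By Theorem 4.2, it suffices to check that
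$$b\,c_{\min}\le4\Big(c_{\min}+\frac{K-1}{\epsilon^6}\Big).$$
For $K=1$, this holds because $b=1$. For $K\ge2$, the inequalities $T\le1/\epsilon$ and $K\le2(K-1)$ give
$$b\,c_{\min}\le\frac{2KT^2}{\epsilon}\le\frac{4(K-1)}{\epsilon^3}\le\frac{4(K-1)}{\epsilon^6}.\qquad∎$$

Omitting the last inequality proves Theorem 4.1 with $1/\epsilon^3$ in place of $1/\epsilon^6$.

## 6. Extensions and Research Directions

The proof of Theorem 4.2 uses assumption (1) only through (9) and $\epsilon\le1$. Thus, that theorem holds whenever some $\epsilon\in(0,1]$ satisfies
$$\mathbb P\{D^{k-1}=p,\,D^k=q\}\ge\epsilon\,\mathbb P\{D^{k-1}=p\}\,\mathbb P\{D^k=q\}\qquad\forall\,p,q\in\mathcal T,\ k\in\mathcal K.$$
This condition restricts only the dependence between successive demands and allows individual demand values to be arbitrarily unlikely. Independent demands satisfy it with $\epsilon=1$, so that $b\le 2T$.

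For independent demands, LRT also prove a separate guarantee in terms of a sub-Gaussian variance proxy, which we do not reprove here. It would be interesting to know whether Lemma 5.1 has a version that replaces $T$ with such a measure of variability. Another open question is the best possible dependence of $b$ on $T$ and $\epsilon$.
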